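\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ms}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\cod}{\codim_{\ms A_e}}

\title{The Mond inequality in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p=n+1$, the Mond conjecture bounds the $\ms A_e$-codimension of a map germ $(\C^n,S)\to(\C^p,0)$ by the rank $b$ of the vanishing homology of its image. We find the inequality which takes its place in the nice dimensions with $p\ge n+2$. If $p-n$ does not divide $p$, no function of $b$ bounds the codimension. If $p-n$ divides $p$, the codimension is at most a dimensional constant times $b^{(n+1)(p-n)/p}$, and this exponent is optimal. In particular, a germ is then stable if and only if $b=0$. The bound is proved for multigerms of any corank, except in ten pairs of dimensions, where we need corank at most three.
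\end{abstract}

\maketitle

\section{Introduction}

Inequalities of type $\mu\ge\tau$ say that the vanishing topology of a singularity limits the number of ways in which it can be deformed. Let $f\colon(\C^n,S)\to(\C^p,0)$ be a holomorphic multigerm with isolated instability, in Mather's nice dimensions \cite{Mather}. Its deformations are counted by the $\ms A_e$-codimension. Its vanishing topology is that of the discriminant, or of the image if $n<p$, of a stable perturbation $f_t$.

For $n\ge p$, Damon and Mond \cite{DM} proved that $\cod(f)$ is at most the number of spheres in the discriminant of $f_t$. Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO} obtained the corresponding theorem for wave fronts. For $p=n+1$, the inequality
\begin{equation}\label{eq:mond}
\cod(f)\le\mu_I(f)
\end{equation}
with the image Milnor number was conjectured by Mond \cite{Mond}. It holds for $n\le2$ (see \cite{MN}), and Rim\'anyi \cite{Rim} has recently proved it for corank one monogerms with $n=3$. Gim\'enez Conejero and Nu\~no-Ballesteros \cite{GN} proved the weak form, that $\mu_I(f)=0$ only for stable germs.

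This paper is about the remaining range, $p\ge n+2$. The image $X_t$ of $f_t$ now has homology in several degrees \cite{GM,Hou97,LPZ}, and the natural substitute for $\mu_I(f)$ is
\[
b(f)=\sum_j\dim\widetilde H^j(X_t;\Q).
\]
Gim\'enez Conejero \cite{Gim} studied this homology in corank one and found, in certain dimensions, unstable germs with contractible $X_t$. For $p\ge2n$, there are estimates of the codimension for special families \cite{RR}, and for $p=2n$ there are formulas for the number of double points \cite{NST}. We know of no general bound for the codimension in terms of $b(f)$ in any of these dimensions. Such a bound cannot be linear.

\begin{example}\label{ex:planes}
Let $f$ parametrise $s$ distinct planes $y=\lambda_ax$ in $\C^2\times\C^2$. After a generic translation of the planes, each pair meets at one point, so $b(f)=\binom{s-1}2$. A vector field $(\xi,\eta)$ moves the plane $y=\lambda x$ by $\eta(x,\lambda x)-\lambda\xi(x,\lambda x)$. In degree $d$, this is an arbitrary polynomial of degree at most $d+1$ in $\lambda$ whose coefficients are pairs of forms of degree $d$ in $x$. Hence
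\[
\cod(f)=\sum_{d=0}^{s-2}2(d+1)(s-d-2)=2\binom s3,
\]
which grows like $b(f)^{3/2}$.
\end{example}

We show that this is the fastest possible growth in dimensions $(2,4)$, and we determine the growth in the other dimensions. If $p-n$ does not divide $p$, there are germs with $b(f)=1$ and arbitrarily large codimension. Suppose then that $p=k(p-n)$ with $k$ an integer, and let $q(f)$ be the dimension of the local algebra of $f$. Our main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eq:main}
\cod(f)\ \le\ C\,q(f)^{\,n+1-k}\,b(f)\ \le\ C'\,b(f)^{(n+1)/k},
\end{equation}
where $C$ and $C'$ depend only on $(n,p)$. Neither exponent can be lowered. For $p=n+1$ the two exponents would be $0$ and $1$, in agreement with \eqref{eq:mond}, but our proof requires $p\ge n+2$. It does not give explicit constants.

There is no hypothesis on the corank when $k\le7$. This covers all nice pairs with $p\ge n+2$ and $(p-n)\mid p$ except
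\begin{gather*}
(14,16),\ (16,18),\ (18,20),\ (20,22),\ (21,24),\\
(24,27),\ (28,32),\ (35,40),\ (42,48),\ (49,56).
\end{gather*}
In these ten cases we prove \eqref{eq:main} for germs of corank at most $3$.

The proofs in \cite{DM,MNO} use an equation of the discriminant or front and the Cohen--Macaulay property of a Jacobian module. Here the image is not a hypersurface, and in corank greater than one the multiple point spaces need not be complete intersections. We regard these spaces instead as sections of fixed algebraic varieties, and attach to them modules $M_2(f),\dots,M_k(f)$ with
\[
\dim_\C M_i(f)\le C\,(b(f)+1).
\]
Next we prove the weak Mond conjecture in our dimensions, which shows that these modules detect every instability. In the last section we compare them with the normal space of $f$ along arcs, and deduce \eqref{eq:main} from the inequalities of Lech and Teissier for multiplicities.

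\section{Disentanglements in higher codimension}

\subsection{Stability and codimension}
We refer to \cite{MN} for the Thom--Mather theory. Let $f\colon(\C^n,S)\to(\C^p,0)$ be finite. We put $A=\ms O_{\C^p,0}$, $B=\ms O_{\C^n,S}$ and
\[
T(f)=\frac{B^p}{df\cdot B^n+A^p},\qquad Q(f)=\frac B{\mf m_AB}.
\]
Thus $\cod(f)=\dim T(f)$ and $q=q(f)=\dim Q(f)$. We write $s=|S|$. If $V$ is an $A$-algebra and $Q=B\otimes_AV$, then
\begin{equation}\label{eq:base}
T(f)\otimes_AV=Q^p/(df\cdot Q^n+V^p).
\end{equation}

Unless stated otherwise, $(n,p)$ are nice dimensions and
\[
c=p-n\ge2,\qquad p=kc,\qquad n=(k-1)c,\qquad d_i=p-ic,
\]
with $k$ an integer. The letter $C$ denotes positive constants which may change from line to line. Outside Section \ref{sec:mult}, they depend only on $(n,p)$. By finite determinacy, we may and do represent $\ms A$-finite germs by polynomial maps.

We use two properties of the nice dimensions \cite{Mather,MN}. First, stable monogerms are weighted homogeneous in suitable coordinates. Second, stability is equivalent to the transversality of multijets of bounded order to finitely many algebraic strata. By the transversality theorem and the Mather--Gaffney criterion, the second property has two consequences. Every finite jet at $S$ is the jet of an $\ms A$-finite polynomial germ. Moreover, $f_t=f+tv$ is a stabilisation of an $\ms A$-finite germ $f$ for generic $v\in P$. Here $P$ is the space of polynomial maps $\C^n\to\C^p$ of degree at most some number, at least $nk$, which we fix in terms of $(n,p)$.

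\begin{definition}
A germ is \textbf{admissible} if $k\le7$ or if all its branches have corank at most $3$.
\end{definition}

Admissibility is needed only for the following lemma.

\begin{lemma}\label{lem:smoothable}
If $f$ is admissible, every subscheme of $\Spec Q(f)$ of length at most $k$ is a flat limit of reduced subschemes of $\C^n$.
\end{lemma}

\begin{proof}
Smoothability can be checked on each connected component and does not depend on the embedding. Schemes of length at most $7$ are smoothable \cite{CEVV}. So are those of embedding dimension at most $3$ and length at most $11$ \cite{DJNT}. The nice dimensions are given by $n<6c+9$ for $c\le3$ and $n<6c+8$ for $c\ge4$, so $k\le11$.
\end{proof}

\subsection{Alternating Milnor numbers}
The results of this subsection are due to Goryunov and Mond in corank one \cite{GM} and to Houston in general \cite{Hou97,Hou00}; see also \cite{LPZ}. We recall them in the form that we need.

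\begin{lemma}\label{lem:perverse}
Let $X$ be defined by $r$ equations in a complex manifold of dimension $d+r$, and let $\pi$ be a finite map on $X$. If a direct summand $\mc F$ of $\pi_*\Q_X$ has support of dimension at most $d$, then $\mc F[d]$ is perverse.
\end{lemma}

\begin{proof}
The number of equations gives $\Q_X[d]\in{}^pD^{\ge0}$. This passes to finite direct images and to summands. The condition on the support gives $\mc F[d]\in{}^pD^{\le0}$.
\end{proof}

Let $F(x,t)=(f_t(x),t)$ be a stabilisation of $f$, and put $\mc A^i=\bigwedge^iF_*\Q$. Lemma \ref{lem:perverse}, applied to the $i$-fold fibre product of $F$, shows that $\mc A^i[d_i+1]$ is perverse for $i\le k$. The unfolding is locally trivial off the origin. Therefore the vanishing cycles of $t$ on this sheaf are supported at the origin and lie in a single degree. We denote their dimension by $\mu_i$. Then $\mu_1=0$, and $H^*(X_t;\mc A^i)$ consists of $\bigwedge^i\Q^s$ in degree $0$ and $\mu_i$ further dimensions in degree $d_i$.

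\begin{proposition}\label{prop:b}
We have $b(f)=\mu_2+\dots+\mu_k+\binom{s-1}k$. In particular, $s^k$ and $|\chi(X_t;\mc A^i)|$ are at most $C(b(f)+1)$.
\end{proposition}

\begin{proof}
Exterior multiplication by $1$ gives a resolution $\mc A^1\to\dots\to\mc A^k$ of the constant sheaf on $X_t$, because the fibres of $f_t$ have at most $k$ points. In the associated spectral sequence, the $r$-th differential sends the term $H^{d_i}(X_t;\mc A^i)$ to $H^{d_i-r+1}(X_t;\mc A^{i+r})$. The latter is zero, since either $i+r>k$ or $d_i-r+1>d_{i+r}$. What remains is the truncated Koszul complex $\bigwedge^1\Q^s\to\dots\to\bigwedge^k\Q^s$. Its cohomology lies at the two ends and has dimensions $1$ and $\binom{s-1}k$.
\end{proof}

\subsection{Universal multiple point spaces}\label{ss:univ}
Fix $2\le i\le k$. For $x=(x_1,\dots,x_i)\in(\C^n)^i$, put
\[
\pi_l(X_l)=\prod_{a=1}^i(X_l-x_{al}),\qquad l=1,\dots,n.
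\]
Embed the symmetric product $\Sym^i\C^n$ in $\C^N$ by generators of the ring of invariants which include the non-leading coefficients of the $\pi_l$. Then each $z\in\C^N$ determines monic polynomials $\pi_1,\dots,\pi_n$. For a polynomial map $f$, let $r_z(f)\in P$ be the remainder of $f$ modulo these polynomials. We set
\[
E=\C^N\times P,\qquad \gamma_f\colon\C^N\to E,\quad \gamma_f(z)=(z,r_z(f)).
\]
The $1$-jet of $\gamma_f$ at $z$ depends only on $f$ modulo $(\pi_1^2,\dots,\pi_n^2)$. Indeed, if $\pi'_l$ corresponds to a nearby point, then $\pi_l^2\equiv(\pi_l-\pi_l')^2$ modulo $\pi_l'$.

Let $U\subset E$ be the set of pairs $(z,g)$ such that $z$ consists of $i$ distinct points and $g$ is constant on them. It is smooth and irreducible of codimension $N-d_i>0$. Let $\mc G$ be the sign local system on $U$, extended by zero. It is the alternating part of the direct image of the constant sheaf on $\{g(x_1)=\dots=g(x_i)\}\subset(\C^n)^i\times P$. By Lemma \ref{lem:perverse}, $\mc G[\dim U]$ is perverse. Hence its characteristic cycle has the form
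\begin{equation}\label{eq:cc}
\sum_Yn_Y[T_Y^*E],\qquad n_Y>0,
\end{equation}
where $T_Y^*E$ is the closed conormal variety of an irreducible variety $Y\subset\overline U$. These data do not depend on $f$.

\begin{lemma}\label{lem:isolated}
Let $f$ be $\ms A$-finite, $z_0\in\Sym^iS$, and let $z\ne z_0$ be close to $z_0$. For $Y$ in \eqref{eq:cc}, no nonzero covector of $T^*_YE$ at $\gamma_f(z)$ vanishes on the image of $d\gamma_f(z)$.
\end{lemma}

\begin{proof}
Use the coordinates $(z,v)\mapsto\gamma_f(z)+(0,v)$ on $E$. Then $\gamma_f$ parametrises $\{v=0\}$, and $U$ consists of the reduced cycles on which $f+v$ is constant. If $(z,0)\in\overline U$, the cycle $z$ lies in a fibre of $f$ other than $S$. There $f$ is stable, so the unfolding $f+v$ is trivial. The trivialisation in the source induces an automorphism of the germ of $\Sym^i\C^n\times P$, over $P$, which is the identity for $v=0$. Extend it to such an automorphism of the germ of $E$. It takes $U$ to a product with $P$. It therefore does the same for each $Y$, and the claim follows.
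\end{proof}

\section{Estimates for multiplicities}\label{sec:mult}

\subsection{Modules along arcs}
Let $R$ be a finite product of copies of $\ms O_m$. For an ideal $\mf a$ of finite colength, $e(\mf a)$ is the sum of its Samuel multiplicities on the factors and $\overline{\mf a}$ is its integral closure. We use the inequalities of Lech \cite{Lech} and Teissier \cite{Tei} (see also \cite[Chapter 17]{HS}):
\begin{equation}\label{eq:classical}
\begin{gathered}
e(\mf a)\le m!\dim R/\mf a,\qquad e(\mf a\mf b)^{1/m}\le e(\mf a)^{1/m}+e(\mf b)^{1/m},\\
e(\mf a|_H)\le e(\mf a)^{1-1/m}.
\end{gathered}
\end{equation}
In the last one, $R=\ms O_m$, $m\ge2$ and $H$ is a generic hyperplane.

An \textbf{arc} is a nonconstant curve germ, viewed as a homomorphism $\alpha\colon R\to V=\C\{u\}$. For a finitely generated $R$-module $M$, write
\[
M\otimes_RV\cong\bigoplus_jV/(u^{\lambda_j}),\qquad \infty\ge\lambda_1\ge\lambda_2\ge\dots\ge0,
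\]
and put $\lambda_j(M,\alpha)=\lambda_j$. These numbers do not increase on passing to a quotient. They are finite if $M$ has finite length. Their sum is $\ord_\alpha\Fitt_0(M)$.

\begin{lemma}\label{lem:arcs}
Let $\mf a\subset R$ have finite colength. Let $M_1,\dots,M_r$ be modules of finite length and let $a_l,j_l$ be positive integers. If $\ord_\alpha\mf a\le\sum_la_l\lambda_{j_l}(M_l,\alpha)$ for all arcs $\alpha$, then
\[
e(\mf a)^{1/m}\le\sum_la_l\Big(\frac{m!\dim M_l}{j_l}\Big)^{1/m}.
\]
\end{lemma}

\begin{proof}
By the valuative criterion, $\overline{\mf a}$ is the intersection of the ideals $\{g:\ord_\alpha g\ge\ord_\alpha\mf a\}$. Since $R/\mf a$ is Artinian, finitely many arcs suffice. We consider only these arcs.

Take $M=M_l$ and $j=j_l$. Choose elements $g_1,\dots,g_j$ of $M$ successively, and let $\mf i_a$ be the annihilator of $g_a$ in $M^{(a)}=M/(g_1,\dots,g_{a-1})$. If $\lambda=\lambda_1(M^{(a)},\alpha)>0$, the elements of $M$ whose image in $M^{(a)}\otimes V$ is killed by $u^{\lambda-1}$ form a proper vector subspace. We take $g_a$ outside these finitely many subspaces. Then
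\[
\ord_\alpha\mf i_a\ge\lambda_1(M^{(a)},\alpha)\ge\lambda_a(M,\alpha)\ge\lambda_j(M,\alpha).
\]
Also $\sum_a\dim R/\mf i_a\le\dim M$. So one of the $\mf i_a$, which we call $\mf b_l$, has colength at most $\dim M_l/j_l$. Now $\prod_l\mf b_l^{a_l}\subset\overline{\mf a}$, and we conclude by \eqref{eq:classical}.
\end{proof}

\subsection{Sections of a fixed variety}
Let $W$ be an irreducible affine variety of degree $D$ over an algebraically closed field $K$ of characteristic zero. Choose linear coordinates $(a,z)$ on the ambient space such that the projection of $W$ onto the $a$-space is finite of degree $D$.

\begin{lemma}\label{lem:approx}
Let $h$ be a point of the ambient space with coordinates in $K[[u]]$ and $\ord_hI(W)\ge Dw$. Then $W$ contains a Puiseux series point with the same $a$-coordinates as $h$ and congruent to $h$ modulo $u^w$.
\end{lemma}

\begin{proof}
Let $z^{(1)}(a),\dots,z^{(D)}(a)$ be the points of $W$ over $a$, with multiplicities. The coefficients of $\prod_j\langle\xi,z-z^{(j)}(a)\rangle$, as a polynomial in $\xi$, belong to $I(W)$. Evaluating at $h$ and using Gauss's lemma, we get $\sum_j\ord(z-z^{(j)})\ge Dw$.
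\end{proof}

The next lemma is a uniform estimate of St\"uckrad--Vogel type; compare \cite{KMQSY}.

\begin{lemma}\label{lem:intersection}
Let $W\subset\C^M$ have codimension $m$, and let $h\colon(\C^m,0)\to\C^M$ satisfy $h^{-1}(W)=\{0\}$. Then $e(h^*I(W))\le C\,(h\cdot W)$, where $h\cdot W$ is the local intersection number and $C$ depends only on $W$.
\end{lemma}

\begin{proof}
Write $h=(h',h'')$ in the coordinates $(a,z)$. Let $R'$ be the local ring of $\{a=h'(x)\}\subset\C^m\times W$ at $(0,h(0))$, and let $\mf q=(z-h''(x))\subset R'$. As an $\ms O_m$-module, $R'$ is generated by a number $g$ of elements depending only on $W$. By Lemma \ref{lem:approx}, every arc $\alpha$ lifts, after ramification, to an arc of $R'$ on which $\mf q^D$ has order at least $\ord_\alpha h^*I(W)$. So
\[
r\ord_\alpha h^*I(W)\le\lambda_1(R'/\mf q^{Dr},\alpha)\qquad\text{for all }r\ge1.
\]
Lemma \ref{lem:arcs} gives $r^me(h^*I(W))\le m!\dim R'/\mf q^{Dr}$. Letting $r\to\infty$, we get
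\[
e(h^*I(W))\le D^me(\mf q;R')\le D^mg\sum_{\mf p}e(\mf q;R'/\mf p),
\]
where $\mf p$ runs over the $m$-dimensional components of $R'$. Finally, $h\cdot W$ is the multiplicity of the parameter ideal $(a-h',z-h'')$ on $\C^m\times W$. By the associativity formula, it is a combination of the numbers $e(\mf q;R'/\mf p)$ with positive integer coefficients.
\end{proof}

Now let $E$ be a complex vector space and $Y\subset E$ an irreducible variety with $1\le\codim Y\le m$. For a nonzero linear form $\ell$ on $\C^m$, consider the following closed subsets of $E\times\Hom(\C^m,E)$:
\begin{align*}
\Sigma(Y)&=\{(y,L):\ \eta L=0\text{ for some }(y,\eta)\in T_Y^*E,\ \eta\ne0\},\\
W_\ell(Y)&=\{(y,L):\ \eta L\in\C\ell\text{ for some }(y,\eta)\in T_Y^*E,\ \eta\ne0\}.
\end{align*}
The set $W_\ell(Y)$ is the birational image of a vector bundle over $\mathbb P(T^*_YE)$, so it is irreducible of codimension $m$. Its degree $D$ is independent of $\ell$. For a polynomial map $\gamma\colon\C^m\to E$, let $j^1\gamma=(\gamma,d\gamma)$. We define ideals of $\ms O_m$ by
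\[
\mf w_\ell=(j^1\gamma)^*I(W_\ell(Y))\ \subset\ \mf s=(j^1\gamma)^*I(\Sigma(Y)).
\]
The proof of the following lemma adapts that of Teissier's idealistic Bertini theorem \cite{Hunting}.

\begin{lemma}\label{lem:bertini}
For generic $\ell$, we have $(\mf m\mf s)^D\subset\overline{\mf w_\ell}$.
\end{lemma}

\begin{proof}
Regard the coefficients $\ell_1,\dots,\ell_m$ as indeterminates, and work over the algebraic closure $K$ of $\C(\ell_1,\dots,\ell_m)$. This suffices, since equations of integral dependence specialise to generic values. Let $x\in(uK[[u]])^m$ and let $w$ be a rational number with $Dw\le\ord_x\mf w_\ell$. By the valuative criterion, we must prove that $w\le\ord_x\mf s+\ord x$. We may assume that $\ord_x\mf s<w$.

By Lemma \ref{lem:approx}, there is $(y,L)\in W_\ell(Y)$ congruent to $j^1\gamma(x)$ modulo $u^w$. Choose $(y,\eta)\in T_Y^*E$ with $\ord\eta=0$ and $\eta L=\rho\ell$. Take a vector $\varepsilon$ of order $0$ with $\eta(\varepsilon)=1$. Then $(y,L-\rho\,\varepsilon\otimes\ell)\in\Sigma(Y)$. So $\ord_x\mf s\ge\min(w,\ord\rho)$, which gives $\ord\rho\le\ord_x\mf s$.

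Let $\partial$ be $u\,d/du$ or one of the derivations $\partial_a=\partial/\partial\ell_a$, acting on coefficients. None of these lowers orders. The Liouville form vanishes on every subvariety of $T_Y^*E$, so $\eta(\partial y)=0$. Since $\partial y\equiv L\,\partial x$ modulo $u^w$, we obtain
\[
\ell(\partial x)\equiv0\pmod{u^{w-\ord\rho}}.
\]
For $\partial=u\,d/du$ this gives $\ell(x)\equiv0$. Then $x_a=\partial_a(\ell(x))-\ell(\partial_ax)\equiv0$ for all $a$. Hence $\ord x\ge w-\ord\rho\ge w-\ord_x\mf s$.
\end{proof}

\begin{proposition}\label{prop:polar}
Suppose that $\mf s$ has finite colength. Let $\C^m=L_0\supset L_1\supset\cdots$ be a generic flag. For $0\le j\le m-\codim Y$, let $\mf w_j$ be the ideal associated with $\gamma|_{L_j}$ and an equation of $L_{j+1}$ in $L_j$. These ideals have finite colength. If $\ell$ defines $L_1$ and $\nu=j^1\gamma\cdot W_\ell(Y)$, then
\[
e(\mf w_0)\le C\nu,\qquad e(\mf w_j)\le C(\nu+1)^{1-1/m}\quad\text{for }j\ge1,
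\]
where $C$ depends only on $Y$ and $m$.
\end{proposition}

\begin{proof}
Let $\mf s_j$ be the ideal $\mf s$ of $\gamma|_{L_j}$. By the definitions, $\mf s_{j+1}=\mf w_j|_{L_{j+1}}$. Lemma \ref{lem:bertini} shows inductively that all these ideals have finite colength. Put $\epsilon_j=e(\mf m\mf s_j)\ge1$. The same lemma and \eqref{eq:classical} give
\[
e(\mf w_j)\le C\epsilon_j,\qquad \epsilon_{j+1}\le C\,e(\mf m\mf s_j|_{L_{j+1}})\le C\epsilon_j^{1-1/m}.
\]
Finally, $e(\mf w_0)\le C\nu$ by Lemma \ref{lem:intersection}, and so $\epsilon_0\le e(\mf m\mf w_0)\le C(\nu+1)$.
\end{proof}

\section{Jacobian modules for multiple point spaces}

We return to the notation of \S\ref{ss:univ} and take $m=N$. From now on, $Y$ runs over the varieties in \eqref{eq:cc} of codimension at most $N$. Put
\[
\Omega_i=\bigcup_Y\ \bigcap_{\ell\ne0}W_\ell(Y).
\]
Adding a constant map to the second component of $E=\C^N\times P$ preserves $U$. So it preserves each $Y$ and also $\Omega_i$.

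\begin{definition}
For a polynomial map $f$ and $x\in(\C^n)^i$, let $h_f(x)$ be the value of $j^1\gamma_f$ at the cycle defined by $x$. We define
\[
M_i(f)=\ms O_{(\C^n)^i,S^i}\big/h_f^*I(\Omega_i),
\]
and regard it as an $A$-module through $x\mapsto f(x_1)$.
\end{definition}

For $i=k$, the only variety $Y$ is $\overline U$, and $\Omega_k=W_\ell(\overline U)=\{(y,L):y\in\overline U\}$. So $M_k(f)$ is defined by the pull-back of $I(\overline U)$.

\begin{theorem}\label{thm:modules}
Let $f$ be $\ms A$-finite and $2\le i\le k$.
\begin{enumerate}
\item $\dim M_i(f)\le C(b(f)+1)$.
\item If $H^{d_i}(X_t;\mc A^i)\ne0$, then $M_i(f)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an algebraic Whitney stratification of $E$ adapted to $\mc G$. Take $v\in P$ generic, and put $f_t=f+tv$ and $\gamma_t=\gamma_f+(0,tv)$. By generic smoothness, $\gamma_t$ is transverse to all strata for small $t\ne0$. So $\gamma_t^*\mc G[d_i]$ is perverse, with characteristic cycle $\sum n_Y[T^*_{Y_t}\C^N]$, where $Y_t=\gamma_t^{-1}(Y)$. We also write $\mc G$ for its pull-backs.

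For $z_0\in\Sym^iS$, let $\Phi(z_0)$ be the Milnor fibre of $t$ at $(z_0,0)\in\C^N\times\C$. The sheaf $\mc A^i$ is the direct image of $\mc G$ under the finite map which sends a cycle to the common value of $f_t$ on it. Nearby cycles commute with finite direct images, so
\begin{equation}\label{eq:sum}
H^*(X_t;\mc A^i)=\bigoplus_{z_0\in\Sym^iS}H^*(\Phi(z_0);\mc G).
\end{equation}

Fix $z_0$ and generic linear forms $\ell_1,\ell_2,\dots$ on $\C^N\times\C$, centred at $(z_0,0)$. Put $H_j=\{\ell_1=\dots=\ell_j=0\}$ and $\Phi_j=\Phi(z_0)\cap H_j$. Let $\nu_j(Y)$ be the number of critical points of $\ell_{j+1}$ on the regular part of $Y_t\cap H_j$ which tend to $z_0$ as $t\to0$. They are nondegenerate, and isolated points count as critical. L\^e's attaching theorem with perverse coefficients \cite{Massey} states that
\begin{equation}\label{eq:attach}
\dim H^a(\Phi_j,\Phi_{j+1};\mc G)=
\begin{cases}\sum_Yn_Y\nu_j(Y)&\text{if }a=d_i-j,\\0&\text{otherwise.}\end{cases}
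\end{equation}
It follows that
\begin{equation}\label{eq:euler}
(-1)^{d_i}\chi(\Phi(z_0);\mc G)=\sum_Yn_Y\sum_j(-1)^j\nu_j(Y).
\end{equation}

By Lemma \ref{lem:isolated}, Proposition \ref{prop:polar} applies to $\gamma_f$ at $z_0$, with $L_j=H_j\cap\{t=0\}$. Let $\ell$ be the restriction of $\ell_1$ to $L_0$. By genericity, $j^1\gamma_t$ meets $W_\ell(Y)$ near $z_0$ exactly at the critical points counted by $\nu_0(Y)$, and it does so transversally. Thus $\nu_0(Y)=j^1\gamma_f\cdot W_\ell(Y)$. For $j\ge1$, the points counted by $\nu_j(Y)$ are zeros of a deformation of the generators of $\mf w_j$. Hence
\[
\nu_j(Y)\le\dim\ms O_{L_j}/\mf w_j\le e(\mf w_j)\le C(\nu_0(Y)+1)^{1-1/N}.
\]
The inner sum in \eqref{eq:euler} is therefore at least $\frac12\nu_0(Y)-C$. As all $n_Y$ are positive,
\[
\sum_Y\nu_0(Y)\le2(-1)^{d_i}\chi(\Phi(z_0);\mc G)+C.
\]

The ideal $(j^1\gamma_f)^*I(\Omega_i)$ contains the product over $Y$ of the ideals $\mf w_0$. By \eqref{eq:classical} and Proposition \ref{prop:polar}, its colength at $z_0$ is at most $C\sum_Y\nu_0(Y)$. Pulling back by the fixed finite map $(\C^n)^i\to\C^N$ multiplies colengths by at most a constant. We now sum over the at most $s^i$ points $z_0$. Then (1) follows from \eqref{eq:sum} and Proposition \ref{prop:b}.

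For (2), choose $z_0$ with $H^{d_i}(\Phi(z_0);\mc G)\ne0$. By \eqref{eq:attach}, some $\nu_0(Y)$ is positive. So $j^1\gamma_f(z_0)\in W_\ell(Y)$ for generic $\ell$, and then for all $\ell\ne0$, since the condition is closed. Thus $j^1\gamma_f(z_0)\in\Omega_i$.
\end{proof}

\section{The weak Mond conjecture}

\begin{theorem}\label{thm:weak}
An admissible $\ms A$-finite germ $f$ is stable if and only if $b(f)=0$.
\end{theorem}

For hypersurfaces, Siersma \cite{Siersma} finds the vanishing cycles at the critical points of the equation which move off its zero set. We apply this idea to the discriminant of the fibre algebra. We need two results on a perverse sheaf $\mc F$ with characteristic variety $SS(\mc F)$.
\begin{enumerate}
\item[(a)] If $\mc F$ is the extension by zero of its restriction to $\{\Delta\ne0\}$, with $\Delta$ holomorphic, then $SS(\mc F)$ contains all limits of covectors $\eta+\sigma\,d\log\Delta$, where $\eta\in SS(\mc F)$ lies over $\{\Delta\ne0\}$ and $\sigma\to0$ \cite{Gin,BMM}.
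\item[(b)] If the graph of $dt$ meets $SS(\mc F)$ at an isolated point, the dimension of the vanishing cycles of $t$ there is the intersection number of the graph with the characteristic cycle. In particular, it is positive \cite{Gin,Massey}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
If $f$ is stable, $X_t$ is contractible. Suppose that $f$ is unstable, and let $Z_0=\Spec Q(f)$. We use Proposition \ref{prop:b} in three cases.

\emph{Case 1: $Z_0$ is reduced.} If $s>k$, then $b(f)\ge\binom{s-1}k>0$. If $s\le k$, the branches are immersions which are not in general position. Their intersection is then an isolated complete intersection singularity of dimension $d_s$ which is not smooth. Its Milnor number is $\mu_s$, so $\mu_s>0$.

\emph{Case 2: $Z_0$ is not reduced and $q\ge k$.} Take a nonreduced subscheme $Z\subset Z_0$ of length $k$, with cycle $z$. The polynomials $\pi_l$ vanish on $Z$ by the Cayley--Hamilton theorem, so $r_z(f)$ vanishes on $Z$. The elements of $P$ which are constant on a subscheme of length $k$ form a vector bundle over the Hilbert scheme. Hence $\gamma_f(z)\in\overline U$ by Lemma \ref{lem:smoothable}. So $\nu_0(\overline U)>0$ at $z$, and also at the $\binom sk$ reduced cycles in $\Sym^kS$. By \eqref{eq:sum} and \eqref{eq:attach}, $\dim H^0(X_t;\mc A^k)>\binom sk$. This means that $\mu_k>0$.

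\emph{Case 3: $Z_0$ is not reduced and $q<k$.} Let $\mc H$ be the closure of the set of reduced schemes in the Hilbert scheme of $q$ points of $\C^n$. It has dimension $nq$ and contains $Z_0$, by Lemma \ref{lem:smoothable}. Choose polynomials $e_1,\dots,e_q$ which form a basis of $\ms O_Z$ for $Z$ near $Z_0$, and put
\[
\Delta(Z)=\det\big(\Tr_{\ms O_Z}(e_ae_{a'})\big).
\]
This function vanishes exactly at the nonreduced schemes. For $\xi\in\ms O_Z^n$, let $\kappa(\xi)$ be the trace of the linear endomorphism $e_a\mapsto\sum_l\xi_l\,\partial e_a/\partial X_l$ of $\ms O_Z$. If $Z=\{x_1,\dots,x_q\}$ is reduced, then $\xi$ is a tangent vector to $\mc H$ and $\Delta=\det(e_a(x_{a'}))^2$. So in that case $d\log\Delta(\xi)=2\kappa(\xi)$.

Let $\mc M\subset\mc H\times\C$ be the germ at $(Z_0,0)$ of the set of pairs $(Z,t)$ such that $f_t$ is constant on $Z$. It is defined by $p(q-1)$ equations, so its components have dimension at least $d_q+1$. Over $\mc M$, consider the map of vector bundles
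\[
\ms O_Z^n\longrightarrow(\ms O_Z/\C)^p\oplus\C,\qquad\xi\longmapsto(df_t\cdot\xi,\ \kappa(\xi)).
\]
It is not surjective at $(Z_0,0)$, by \eqref{eq:base} and Nakayama's lemma. The locus where it is not surjective is determinantal, of codimension at most $nq-p(q-1)=d_q$. This locus therefore contains a curve $\Gamma$ through $(Z_0,0)$.

Let $(Z,t)$ be another point of $\Gamma$. The fibres of $F$ near the origin have length at most $q$. So $Z$ is a whole fibre, over a point other than the origin, and $f_t$ is stable there. The first component of our map is thus surjective, and $\kappa$ must vanish on its kernel. The local factors of $\ms O_Z$ are positively graded, since we are in the nice dimensions. Their Euler derivation $\delta$ gives an element $\xi=(\delta X_1,\dots,\delta X_n)$ of that kernel, and $\kappa(\xi)=\Tr\delta$. This trace is positive unless $Z$ is reduced. Hence $Z$ is reduced, and it is a critical point of $\Delta$ on the manifold of $q$-fold points of $f_t$.

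Consequently, along $\Gamma\setminus\{(Z_0,0)\}$ we have $d\log\Delta=\rho\,dt$ on the tangent spaces of $\mc M$, for some function $\rho$. Since $\Delta(Z_0)=0$, the restriction of $d\log\Delta$ to a branch of $\Gamma$ has a pole. Thus $\rho\to\infty$.

We now pass to the target. Let $\mc M'\subset\C^p\times\C$ be the analytic set over which the fibres of $F$ have length $q$. The restriction of $F_*\ms O$ to $\mc M'$ is free with basis $e_1,\dots,e_q$. So $\Delta$ is holomorphic on $\mc M'$, and we extend it to the ambient germ. The sheaf $\mc A^q$ is a local system of rank one on the manifold $\mc M'\cap\{\Delta\ne0\}$, extended by zero. Along the image of $\Gamma$, the covector $dt-\rho^{-1}d\log\Delta$ is conormal to this manifold. By (a), $dt$ belongs to $SS(\mc A^q)$ at the origin. It does so nowhere else, as $F$ is locally trivial off the origin. By (b), $\mu_q>0$.
\end{proof}

We shall apply the theorem to germs which need not be $\ms A$-finite, as follows.

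\begin{corollary}\label{cor:detect}
Let $g\colon\C^n\to\C^p$ be polynomial and let $Z\subset g^{-1}(0)$ be a finite subscheme with support $S'$. Suppose that the germ of $g$ at $S'$ is admissible and that $dg\cdot\ms O_Z^n+\C^p\ne\ms O_Z^p$. Then $h_g(x)\in\Omega_i$ for some $2\le i\le k$ and some $x\in(S')^i$.
\end{corollary}

\begin{proof}
The hypotheses and the conclusion depend only on a finite jet of $g$ at $S'$. So we may assume that the germ is $\ms A$-finite. It is unstable, and hence $b(g)>0$. By Proposition \ref{prop:b}, either some $\mu_i$ is positive or $|S'|>k$. In both cases $H^{d_i}(X_t;\mc A^i)\ne0$ for some $2\le i\le k$, and Theorem \ref{thm:modules}(2) applies.
\end{proof}

\section{An estimate for the codimension}

\begin{theorem}\label{thm:main}
Let $(n,p)$ be nice dimensions with $p\ge n+2$.
\begin{enumerate}
\item Suppose that $p=k(p-n)$ with $k$ an integer. There are constants $C,C'$, depending only on $(n,p)$, such that
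\[
\cod(f)\le C\,q(f)^{n+1-k}\,b(f)\le C'\,b(f)^{(n+1)/k}
\]
for every $\ms A$-finite germ $f\colon(\C^n,S)\to(\C^p,0)$, assumed to have corank at most $3$ if $k\ge8$.
\item Neither of these bounds for $\cod(f)$ holds with a smaller exponent in place of $n+1-k$, respectively $(n+1)/k$.
\item If $p-n$ does not divide $p$, there are $\ms A$-finite germs with $b(f)=1$ and arbitrarily large codimension.
\end{enumerate}
\end{theorem}

For (1) we need two estimates along arcs. After an $\ms A$-equivalence, we assume that $f$ is polynomial and that $S$ lies on the first coordinate axis. Let $\alpha$ be an arc in $(\C^n,S)$. We put
\[
\beta=f\circ\alpha,\qquad Q=B\otimes_AV,\qquad\sigma_j=\lambda_j(B,\beta),
\]
where $V$ is an $A$-algebra through $\beta$. Note that $\sigma_j=0$ for $j>q$.

\begin{lemma}\label{lem:tail}
We have $q^k\le C(b(f)+1)$. Moreover, there are an integer $r\ge1$, depending only on $(n,p)$, and a $B$-module $G$ with $\dim G\le C(b(f)+1)$, such that
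\[
\sigma_j\le\lambda_{\lceil j^{k-1}/2\rceil}(G,\alpha)\qquad\text{for all $j>r$ and all arcs $\alpha$.}
\]
\end{lemma}

\begin{proof}
Let $I$ be the product of the ideals of the diagonals $\{x_a=x_{a'}\}$ in $(\C^n)^k$. On $(\C^n)^k\times P$, the equations $g(x_1)=\dots=g(x_k)$ define, off these diagonals, the preimage of $U$ with its reduced structure. So a fixed power $J$ of $I$ multiplies the pull-back of $I(\overline U)$ into the ideal of these equations. It follows that
\[
G=J\cdot(B\otimes_A\dots\otimes_AB)\qquad(k\text{ factors})
\]
is an $M_k(f)$-module with a bounded number of generators. By Theorem \ref{thm:modules}, $\dim G\le C(b(f)+1)$. We let $B$ act through the first factor.

In any Artinian $\C$-algebra $R$, if $\mf a$ has $n$ generators, then
\begin{equation}\label{eq:product}
\dim R/\mf a\mf b\le\dim R/\mf a+n\dim R/\mf b.
\end{equation}
Each diagonal ideal has colength $q^{k-1}$ in $Q(f)^{\otimes k}$. By \eqref{eq:product}, $J$ has colength at most $C_0q^{k-1}$, for an integer $C_0$ depending only on $(n,p)$. As $G$ maps onto $J\cdot Q(f)^{\otimes k}$, we get $q^k-C_0q^{k-1}\le\dim G$. This proves the first assertion.

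Put $r=2C_0$. Let $j>r$, and let $\sigma$ be an integer with $1\le\sigma\le\sigma_j$. For a finitely generated $V$-module $M$, set
\[
\overline M=M\big/\big(uM+(0:_Mu^{\sigma-1})\big).
\]
The decomposition into cyclic modules shows that $\dim\overline M$ is the number of exponents $\lambda_l\ge\sigma$, and that this functor commutes with tensor products. In particular, $\overline Q$ is a quotient algebra of $Q$ of dimension $j'\ge j$. The natural map $G\otimes_BV\to Q^{\otimes(k-1)}$ induces a map
\[
\overline{G\otimes_BV}\longrightarrow\overline Q^{\,\otimes(k-1)}.
\]
Its image is the ideal generated by $J$, with $x_1=\alpha(0)$. Each diagonal ideal has colength at most $(j')^{k-2}$ on the right. By \eqref{eq:product}, the image has dimension at least $(j')^{k-1}-C_0(j')^{k-2}\ge j^{k-1}/2$. Hence $\lambda_{\lceil j^{k-1}/2\rceil}(G,\alpha)\ge\sigma$.
\end{proof}

\begin{lemma}\label{lem:head}
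If $f$ is admissible, then for all arcs $\alpha$,
\[
\lambda_1(T(f),\beta)\le\sigma_{r+1}+C\max_{2\le i\le k}\lambda_1(M_i(f),\beta).
\]
\end{lemma}

\begin{proof}
We may assume that $\sigma=\sigma_{r+1}$ is finite. The algebra $Q/(0:u^\sigma)\cong u^\sigma Q$ is generated by at most $r$ elements as a $V$-module. By the Cayley--Hamilton theorem, each coordinate $X_l$ satisfies in this algebra a monic equation $\Pi_l\in V[X_l]$ of degree $r$. We can choose it so that its roots at $u=0$ are $l$-th coordinates of points of $S$. A ramified change of parameter multiplies both sides of our inequality by the same number. So we may assume that $\Pi_l=\prod_{a=1}^r(X_l-\rho_{la})$ with $\rho_{la}\in V$. We call the points $(\rho_{1a_1},\dots,\rho_{na_n})$ grid points. They tend to $S$ as $u\to0$, because $S$ lies on a coordinate axis.

Let $g$ be the remainder of $f-\beta$ modulo $(\Pi_1^{2k},\dots,\Pi_n^{2k})$, and put
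\[
Q'=V[X]/(\Pi_1,\dots,\Pi_n,g),\qquad T'=(Q')^p/(dg\cdot(Q')^n+V^p).
\]
Then $Q'=Q/(\Pi_1,\dots,\Pi_n)$, and the kernel of $Q\to Q'$ is killed by $u^\sigma$. By \eqref{eq:base},
\begin{equation}\label{eq:trunc}
\lambda_1(T(f),\beta)\le\sigma+\lambda_1(T').
\end{equation}

The pair $(\rho,g)$ is a $V$-valued point of an affine space $\Theta$ which depends only on $(n,p)$. This space parametrises $nr$ numbers $\rho_{la}$ and a polynomial map $g$ of degree less than $2kr$ in each variable. If $k\ge8$, we replace $\Theta$ by the Zariski open subset where $g$ has corank at most $3$ at all grid points. Our point lies in this subset. The formula for $T'$ defines a coherent algebraic sheaf $\mc T$ on $\Theta$, compatibly with base change. By Corollary \ref{cor:detect}, the support of $\mc T$ is contained in the union of the finitely many subschemes
\[
\Theta_{i,x}=\{g(x_1)=0,\ h_g(x)\in\Omega_i\},
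\]
where $2\le i\le k$ and $x$ is an $i$-tuple of grid points, with repetitions allowed. By the Nullstellensatz, a fixed power of the product of their ideals kills $\mc T$. So one of these ideals has order $w$ at $(\rho,g)$, where $\lambda_1(T')\le Cw$.

For the corresponding tuple $x$, each $\pi_l^2$ divides $\Pi_l^{2k}$. Thus $h_g(x)=h_{f-\beta}(x)$. Since $\Omega_i$ is invariant under adding constants, evaluation at $x$ defines a ring homomorphism $M_i(f)\to V/(u^w)$. It is $A$-linear, because $f(x_1)\equiv\beta$ modulo $u^w$. Hence $M_i(f)\otimes_AV$ maps onto $V/(u^w)$, and $w\le\lambda_1(M_i(f),\beta)$. With \eqref{eq:trunc}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Theorem \ref{thm:weak}, we may assume that $b=b(f)\ge1$. Let $\mf a=\Fitt_0(T(f))\cdot B$, where the Fitting ideal is taken over $A$. That ideal kills $T(f)$, so $T(f)$ is a quotient of $(B/\mf a)^p$. Therefore
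\[
\cod(f)\le p\dim B/\mf a\le p\,e(\mf a).
\]
Since $T(f)$ is a quotient of $B^p$, we also have $\lambda_{pj+1}(T(f),\beta)\le\sigma_{j+1}$. Using Lemmas \ref{lem:tail} and \ref{lem:head}, we obtain
\begin{align*}
\ord_\alpha\mf a=\sum_j\lambda_j(T(f),\beta)
&\le pr\,\lambda_1(T(f),\beta)+p\sum_{j=r+1}^q\sigma_j\\
&\le C\sum_{i=2}^k\lambda_1(M_i(f)\otimes_AB,\alpha)+C\sum_{j=r+1}^q\lambda_{\lceil j^{k-1}/2\rceil}(G,\alpha).
\end{align*}
By Theorem \ref{thm:modules}, $\dim M_i(f)\otimes_AB\le q\dim M_i(f)\le Cqb$. As $(k-1)/n=1/c$, Lemma \ref{lem:arcs} gives
\[
e(\mf a)^{1/n}\le C(qb)^{1/n}+Cb^{1/n}\sum_{j=1}^qj^{-1/c}\le C\,q^{1-1/c}\,b^{1/n}.
\]
The last step uses $n\ge c\ge2$. Since $n(1-1/c)=n+1-k$, this is the first inequality. The second follows from $q^k\le Cb$.

(2) We generalise Example \ref{ex:planes}. Identify $\C^p$ with the space of polynomial maps $\C\to\C^c$ of degree less than $k$. Let $L_\lambda$ be the $n$-dimensional subspace of maps which vanish at $\lambda$, and let $f$ parametrise $s$ distinct subspaces $L_{\lambda_a}$. Any $k$ of them are in general position and meet only at $0$. So $f$ is $\ms A$-finite and all $\mu_i$ vanish. Thus $q(f)=s$ and $b(f)=\binom{s-1}k$.

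The space $T(f)$ is the quotient of $\bigoplus_a\ms O_{L_{\lambda_a}}^c$ by the normal components of ambient vector fields, and it is graded by degree. The closure of the union of all the $L_\lambda$ is a cone of dimension $n+1$ which does not depend on $s$. Vector fields vanishing on this cone contribute nothing. Hence
\[
\dim T(f)_d\ge sc\binom{d+n-1}{n-1}-C(d+1)^n.
\]
Summing over $d\le\epsilon s$, for a small fixed $\epsilon>0$, we get $\cod(f)\ge s^{n+1}/C$ for large $s$. Both bounds in (1) have order $s^{n+1}$ on these germs, which proves (2).

(3) Write $p=kc+d$, where $c=p-n$, $0<d<c$ and $k\ge1$. Use coordinates $(y_1,\dots,y_k,w)\in(\C^c)^k\times\C^d$. For $m\ge1$, let $f$ parametrise the $k+1$ submanifolds
\[
y_1=0,\quad\dots,\quad y_k=0,\qquad y_1+\dots+y_k=(w_1^m,\dots,w_d^m,0,\dots,0).
\]
Any $k$ of them are in general position, and all of them meet only at $0$. So $f$ is $\ms A$-finite. Replacing the last zero by $t$ makes the total intersection empty and gives a stabilisation. All the other intersections remain contractible. By the nerve theorem, $X_t\simeq S^{k-1}$, so $b(f)=1$.

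An infinitesimal deformation of $f$ changes the $k+1$ equations by $\C^c$-valued functions $\phi_1,\dots,\phi_{k+1}$ on the respective branches. Take the last component of $\phi_1+\dots+\phi_k-\phi_{k+1}$ modulo $(y_1,\dots,y_k,w_1^m,\dots,w_d^m)$. This vanishes for deformations induced by ambient vector fields. It therefore defines a surjection $T(f)\to\C\{w\}/(w_1^m,\dots,w_d^m)$, and $\cod(f)\ge m^d$.
\end{proof}

\end{document}
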